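# A short construction of toroidal embeddings of Chevalley groups over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang Li proved that the toroidal embeddings of a split reductive group $G$ have models over $\mathbb Z$, for every fan in the negative Weyl chamber. We give a short proof. For one cone, the model is an explicit open subscheme of the Proj of a graded subring of $\mathbb Z[G][z]$. One identity in the big cell shows that this subring is stable under $G\times G$, and the rest of the argument is formal.

## 1. Introduction

Let $G$ be a split reductive group scheme over $\mathbb Z$, with a split maximal torus $T$ and a Borel subgroup $B\supset T$. The group $H=G\times G$ acts on $G$ by $(g_1,g_2)\cdot x=g_1xg_2^{-1}$. The negative Weyl chamber is
$$\mathfrak C=\{v\in X_*(T)_{\mathbb R}:\langle\alpha,v\rangle\le 0\text{ for all roots }\alpha>0\}.$$

**Theorem** (Li [L1, Theorem 1.1]). *For every fan $\Sigma$ supported in $\mathfrak C$, there is a $\mathbb Z$-scheme $X_\Sigma$ such that:*

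1. *$H$ acts on $X_\Sigma$;*
2. *$X_\Sigma$ contains $G$ as a dense open subscheme, and the action extends that of $H$ on $G$;*
3. *for every algebraically closed field $k$, the open immersion $G_k\to (X_\Sigma)_k$ is isomorphic to the classical toroidal embedding of $G_k$ with fan $\Sigma$.*

Our proof also shows that $X_\Sigma$ is separated, flat and of finite type over $\mathbb Z$, and it characterizes $X_\Sigma$ up to isomorphism.

### Previous results

Over an algebraically closed field the theory is classical; see [BK, Chapter 6] and [Kn].

To my knowledge, Li's is the only previous proof of the theorem for arbitrary fans. It builds on his construction of the wonderful compactification over a base [L2], and has four stages:

- It extends a rational action to a partial compactification of the big cell, using a Chevalley system and a word for the longest Weyl element.
- It turns the rational action into an action on an algebraic space, using the Weil–Artin method developed in [L3] and Artin's theorem on fppf quotients.
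- It shows that this space is a scheme, by mapping it to the wonderful compactification over $\mathbb Z$.
- It glues the schemes attached to the cones.

Two other methods treat special classes of embeddings. Bao and Song [BS] use dual canonical bases to construct integral models of affine and canonical embeddings of symmetric spaces. Nath [N], following Martens and Thaddeus [MT], constructs projective compactifications from the Vinberg monoid over $\mathbb Z$, a Cox construction and geometric invariant theory. He also treats non-split groups, which we do not consider.

### What is new

The contribution of this paper is the proof. Let $\Omega=U^-TU$ be the big cell, which is the nonvanishing locus of an explicit function $f\in\mathbb Z[G]$. For a cone $\sigma\subset\mathfrak C$ with affine toric scheme $T_\sigma$, let $A_\sigma\subset\mathbb Z[\Omega]$ be the coordinate ring of $U^-\times T_\sigma\times U$. We put
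$$R_\sigma=\bigoplus_{n\ge0}\big(\mathbb Z[G]\cap f^nA_\sigma\big)z^n,
\qquad X_\sigma=H\cdot D_+(fz)\subset\operatorname{Proj}R_\sigma .$$
The main point is that $R_\sigma$ is $H$-stable (Lemma 2). Then $X_\sigma$ is a scheme with an action from the outset, which replaces the first three stages above.

We use no rational actions, algebraic spaces, integral wonderful compactification, Vinberg monoid, invariant theory or highest weight theory. We do not need to know whether $R_\sigma$ is finitely generated, or whether its formation commutes with reduction modulo $p$.

Several ideas are borrowed. Sweeping out an affine chart inside a linearized ambient space is how Knop constructs simple spherical embeddings over a field [Kn, §3]. Graded rings built from filtrations of the coordinate ring of $G$ are familiar from Vinberg's work [V]. Gluing cone by cone is as in [L1].

## 2. Notation and standard facts

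Products are over $\mathbb Z$ unless indicated otherwise. Cones are rational, polyhedral and strongly convex. Fans are nonempty and finite; the construction uses finiteness only to make $X_\Sigma$ quasi-compact.

Besides the basic properties of Proj, we use the following facts.

**(G) The big cell** [SGA3, XXII, 4.1.2; J, II.1]. The scheme $G$ is smooth and affine with geometrically irreducible fibres, so it is integral. Let $B^-$ be the Borel subgroup opposite to $B$, and let $U,U^-$ be the unipotent radicals of $B,B^-$. Multiplication identifies $U^-\times T\times U$ with an open subscheme $\Omega\subset G$.

As a scheme, $U$ is the product of the root groups $x_\alpha(\mathbb G_a)$ with $\alpha>0$, and $U^-$ is the product of those with $\alpha<0$. We have $t\,x_\alpha(c)\,t^{-1}=x_\alpha(\alpha(t)c)$. Over an algebraically closed field, $G$ is the disjoint union of the cells $B^-\dot wB$, with $w$ in the Weyl group.

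**(T) Toric schemes** [FC, IV.2]. Put $T_\sigma=\operatorname{Spec}\mathbb Z[\sigma^\vee\cap X^*(T)]$, with its natural $T$-action. The $T_\sigma$ for $\sigma\in\Sigma$ form an open cover of a scheme $T_\Sigma$, with $T_0=T$ and $T_\sigma\cap T_{\sigma'}=T_{\sigma\cap\sigma'}$. This scheme is separated, flat and of finite type over $\mathbb Z$. It and its geometric fibres are integral and normal.

We write
$$\Omega_\sigma=U^-\times T_\sigma\times U=\operatorname{Spec}A_\sigma,\qquad \Omega_\Sigma=U^-\times T_\Sigma\times U .$$
Thus $\Omega_0=\Omega$ and $A_\sigma\subset\mathbb Z[\Omega]$.

**(D) Descent** [St, chapter "Descent"]. Let $q:E\to Y$ be a smooth surjection of schemes.

- The scheme $Y$ is the coequalizer of $E\times_YE\rightrightarrows E$. In particular, $q$ is an epimorphism.
- A morphism to $Y$ is an open (resp. closed) immersion if its base change along $q$ is one.
- If $E$ is flat and of finite type over $\mathbb Z$, then so is $Y$.

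**(C) The classical embeddings** [BK, Propositions 6.2.3 and 6.2.4]. Let $k$ be algebraically closed. The toroidal embedding with fan $\Sigma$ is a normal separated $H_k$-variety containing $G_k$ as a dense open orbit. The inclusion of $\Omega_k$ in it extends to an open immersion of $(\Omega_\Sigma)_k$, whose image meets every orbit.

Fact (C) is the description by which toroidal embeddings are matched with fans, and it is the one used in [L1]. It plays no part in the construction of $X_\Sigma$.

## 3. The graded ring

Let $\mathfrak g,\mathfrak u,\mathfrak b^-$ be the Lie algebras of $G,U,B^-$, and let $\delta\in X^*(T)$ be the sum of the positive roots. Define $f\in\mathbb Z[G]$ by
$$f(g)=\det\big(\mathfrak u\xrightarrow{\ \operatorname{Ad}(g)\ }\mathfrak g\longrightarrow\mathfrak g/\mathfrak b^-\cong\mathfrak u\big).$$

**Lemma 1.** *We have $f(u^-tu)=\delta(t)$ and $\mathbb Z[\Omega]=\mathbb Z[G][1/f]$.*

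*Proof.* Extend $\delta$ to characters of $B$ and $B^-$. It is the determinant of $B$ on $\mathfrak u$ and of $B^-$ on $\mathfrak g/\mathfrak b^-$. Hence $f(b^-gb)=\delta(b^-)f(g)\delta(b)$. Since $f(1)=1$, the first formula follows.

A Weyl element $w\ne1$ sends some positive root to a negative root, so $f(\dot w)=0$. By the Bruhat decomposition, $f$ is nonzero at a geometric point exactly when that point lies in $\Omega$. ∎

Fix a cone $\sigma\subset\mathfrak C$. For $n\geq 0$, put
$$L_n=\mathbb Z[G]\cap f^nA_\sigma\subset\mathbb Z[\Omega].$$
Thus $\phi\in\mathbb Z[G]$ lies in $L_n$ if and only if $\delta(t)^{-n}\phi(u^-tu)$ extends to $U^-\times T_\sigma\times U$.

**Lemma 2.** *$L_n$ is an $H$-submodule of $\mathbb Z[G]$.*

*Proof.* We start with two observations.

(a) *The morphisms $(t,v)\mapsto t^{-1}vt\in U$ and $(t,v^-)\mapsto tv^-t^{-1}\in U^-$ extend to $T_\sigma\times U$ and $T_\sigma\times U^-$.* Indeed, they multiply the root coordinates by the characters $\alpha(t)^{-1}$ with $\alpha>0$. These characters are regular on $T_\sigma$ because $\sigma\subset\mathfrak C$.

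(b) *If $Y$ is an integral affine scheme, a function on $Y\times T$ extends to $Y\times T_\sigma$ as soon as it does so over a nonempty open subset of $Y$.* Indeed, write the function as $\sum_\chi F_\chi\otimes\chi$, with $\chi\in X^*(T)$. It extends if and only if $F_\chi=0$ for all $\chi\notin\sigma^\vee$, and this can be checked on any nonempty open subset.

Now let $\phi=f^na\in L_n$, with $a\in A_\sigma$. Stability under left translation means that the function $(g,x)\mapsto\phi(gx)$ lies in $\mathbb Z[G]\otimes L_n$. The module $L_n$ is the kernel of $\mathbb Z[G]\to\mathbb Z[\Omega]/f^nA_\sigma$, and $\mathbb Z[G]$ is flat. So we must show that $\delta(t)^{-n}\phi(gu^-tu)$ extends to $G\times\Omega_\sigma$. Absorbing $u^-$ into $g$, it suffices to extend $\delta(t)^{-n}\phi(gtu)$ to $G\times T_\sigma\times U$.

By (b), we may restrict $g$ to $\Omega$ and write $g=v^-sv$, with $(v^-,s,v)\in U^-\times T\times U$. Then
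$$gtu=v^-\cdot st\cdot(t^{-1}vt)u,$$
and therefore
$$\delta(t)^{-n}\phi(gtu)=\delta(s)^n\,a\big(v^-,\ st,\ (t^{-1}vt)u\big).$$
By (a), the right side is regular for $t\in T_\sigma$. This proves stability under left translation.

For right translation, the same argument applies to the identity
$$\delta(t)^{-n}\phi(u^-tg)=\delta(s)^n\,a\big(u^-(tv^-t^{-1}),\ ts,\ v\big).\qquad∎$$

We have $1\in L_0$ and $L_mL_n\subset L_{m+n}$. So
$$R_\sigma=\bigoplus_{n\ge0}L_nz^n\subset\mathbb Z[G][z]$$
is a graded subring. It is $H$-stable, where $H$ fixes $z$. For every ring $C$, the group $H(C)$ therefore acts on the graded $C$-algebra $C\otimes R_\sigma$, functorially in $C$. Since Proj commutes with base change, $H$ acts on $\operatorname{Proj}R_\sigma$.

The element $fz$ lies in $R_\sigma$. The degree zero part of $R_\sigma[1/(fz)]$ is
$$\bigcup_n f^{-n}L_n=\mathbb Z[G][1/f]\cap A_\sigma=A_\sigma,$$
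by Lemma 1. Hence
$$D_+(fz)=\Omega_\sigma\quad\text{in }\operatorname{Proj}R_\sigma.\tag{1}$$

## 4. Construction of $X_\Sigma$

Let $H$ act on a scheme $Y$, and let $O\subset Y$ be open. The action map $H\times Y\to Y$ is smooth, since it differs from the projection by an automorphism of $H\times Y$. So the image $H\cdot O$ of $H\times O$ is open. It is the smallest $H$-stable open subscheme containing $O$.

Call $O$ a *chart* of $Y$ if $H\cdot O=Y$. Equivalently, $O(k)$ meets every $H(k)$-orbit in $Y(k)$, for every algebraically closed field $k$.

**Lemma 3.** *Let $p:Y'\to Y$ be $H$-equivariant, and let $O$ be a chart of $Y$. If $p^{-1}(O)\to O$ is an open (resp. closed) immersion, then so is $p$.*

*Proof.* By equivariance, the base change of $p$ along the smooth surjection $H\times O\to Y$ is $\mathrm{id}\times p:H\times p^{-1}(O)\to H\times O$. Apply (D). ∎

**Step 1: one cone.** Using (1), define
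$$X_\sigma=H\cdot\Omega_\sigma\subset\operatorname{Proj}R_\sigma .$$
For the zero cone we have $R_0=\mathbb Z[G][z]$. So $X_0=G$, with its usual action.

**Step 2: faces.** Let $\tau$ be a face of $\sigma$. Then $A_\sigma\subset A_\tau$, so $R_\sigma\subset R_\tau$. Consider the open subset of $\operatorname{Proj}R_\tau$ where some homogeneous element of $R_\sigma$ of positive degree does not vanish. It is $H$-stable, and the inclusion of rings defines an equivariant morphism from it to $\operatorname{Proj}R_\sigma$. The preimage of $D_+(fz)$ under this morphism is $D_+(fz)$.

The morphism therefore restricts to an equivariant map $p:X_\tau\to X_\sigma$ with $p^{-1}(\Omega_\sigma)=\Omega_\tau$. On $\Omega_\tau$ it is the natural open immersion into $\Omega_\sigma$. By Lemma 3, $p$ is an open immersion. These immersions are compatible with composition, since they come from inclusions of rings. We may thus write
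$$X_\tau\subset X_\sigma,\qquad X_\tau\cap\Omega_\sigma=\Omega_\tau.\tag{2}$$

**Step 3: gluing.** Every $H$-stable open subset $N\subset X_\sigma$ equals $H\cdot(N\cap\Omega_\sigma)$. For faces $\tau,\tau'$ of $\sigma$, equation (2) therefore gives
$$X_\tau\cap X_{\tau'}=X_{\tau\cap\tau'}\quad\text{in }X_\sigma.$$
Together with compatibility under composition, this is the cocycle condition for gluing the $X_\sigma$, $\sigma\in\Sigma$, along the open subschemes $X_{\sigma\cap\sigma'}$.

Let $X_\Sigma$ be the glued scheme. It carries an action of $H$ and contains $X_0=G$ as a stable open subscheme. By (2), we have $\Omega_\sigma\cap\Omega_{\sigma'}=\Omega_{\sigma\cap\sigma'}$ in $X_\Sigma$. So the union of the $\Omega_\sigma$ is $\Omega_\Sigma$, and it is a chart of $X_\Sigma$. By (D), applied to $H\times\Omega_\Sigma\to X_\Sigma$, the scheme $X_\Sigma$ is flat and of finite type over $\mathbb Z$.

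**Step 4: separatedness.** Let $k$ be algebraically closed and let $x,y\in X_\Sigma(k)$. The conditions $hx\in\Omega_\Sigma$ and $hy\in\Omega_\Sigma$ define two nonempty open subsets of the irreducible variety $H_k$. These subsets meet. So $\Omega_\Sigma\times\Omega_\Sigma$ is a chart of $X_\Sigma\times X_\Sigma$ for the diagonal action of $H$.

Over this chart, the diagonal morphism of $X_\Sigma$ is the diagonal morphism of the separated scheme $\Omega_\Sigma$. By Lemma 3, the diagonal of $X_\Sigma$ is a closed immersion. Hence $X_\Sigma$ is separated.

## 5. The fibres

Let $D$ be $\mathbb Z$ or an algebraically closed field. A *$\Sigma$-model over $D$* is a separated $D$-scheme $Y$ with an action of $H_D$, together with

- an equivariant open immersion $G_D\to Y$, and
- an open immersion $(\Omega_\Sigma)_D\to Y$ whose image is a chart,

such that the two immersions agree on $\Omega_D$.

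**Lemma 4.** *Any two $\Sigma$-models over $D$ are equivariantly isomorphic, by an isomorphism that is the identity on $G_D$.*

*Proof.* Put $E=(H\times\Omega_\Sigma)_D$ and $E^\circ=(H\times\Omega)_D$. Then $E$ is integral and $E^\circ$ is dense in it. For a $\Sigma$-model $Y$, the action gives a smooth equivariant surjection $q:E\to Y$, where $H_D$ acts on the first factor of $E$. Its restriction to $E^\circ$ is a smooth surjection $E^\circ\to G_D$ that does not depend on $Y$.

Consider $Z=E\times_YE$. It is closed in $E\times_DE$, because $Y$ is separated. It is reduced, because it is smooth over $E$. The two projections $Z\to E$ are open, so the preimage of $E^\circ$ under each is open and dense. The intersection of these two preimages is $E^\circ\times_{G_D}E^\circ$.

Thus $Z$ is the reduced closure of $E^\circ\times_{G_D}E^\circ$ in $E\times_DE$, which does not depend on $Y$. By (D), $Y$ is the coequalizer of $Z\rightrightarrows E$. So for a second model $Y'$, with map $q'$, there is an isomorphism $i:Y\to Y'$ such that $iq=q'$. It is equivariant and is the identity on $G_D$, because $\mathrm{id}_H\times q$ and $E^\circ\to G_D$ are epimorphisms. ∎

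**Proof of the Theorem.** By §4, $X_\Sigma$ is a $\Sigma$-model over $\mathbb Z$. The open subscheme $G$ is dense, since it is the image of the dense subset $H\times\Omega$ under the surjection $H\times\Omega_\Sigma\to X_\Sigma$. This proves assertions 1 and 2.

Separatedness, open immersions and surjectivity are preserved by base change. So $(X_\Sigma)_k$ is a $\Sigma$-model over $k$. By (C), the classical toroidal embedding with fan $\Sigma$ is also a $\Sigma$-model over $k$. Lemma 4 gives assertion 3. ∎

## 6. Complements

This section is not needed for the theorem.

**Quasi-projectivity.** We recover [L1, Theorem 4.9]: each $X_\sigma$ is quasi-projective over $\mathbb Z$.

Choose ring generators $a_1,\dots,a_r$ of $A_\sigma$, and $n\ge1$ such that every $f^na_i$ lies in $\mathbb Z[G]$. Every finite subset of an $H$-module lies in a submodule that is finitely generated over $\mathbb Z$ [J, I.2.13]. Choose such a submodule $V\subset L_n$ containing $f^n$ and the $f^na_i$, and let $R'=\mathbb Z[Vz^n]\subset R_\sigma$.

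Then $\operatorname{Proj}R'$ is a projective $H$-scheme over $\mathbb Z$, in which
$$D_+(f^nz^n)=\operatorname{Spec}\mathbb Z[V/f^n]=\Omega_\sigma.$$
As in Step 2, the inclusion $R'\subset R_\sigma$ gives an open immersion of $X_\sigma$ into $H\cdot\Omega_\sigma\subset\operatorname{Proj}R'$.

**An example.** Let $G=\mathrm{SL}_2$, with matrix entries $a,b,c,d$ and $B$ upper triangular, and let $\sigma=\mathfrak C$. Then $f=a^2$ and $A_\sigma=\mathbb Z[b/a,\,c/a,\,1/a]$. Since $d/a=(b/a)(c/a)+1/a^2$, we may take $n=1$ and let $V$ consist of the polynomials of degree at most $2$ in $a,b,c,d$. The scheme $X_\sigma$ is the quadric $ad-bc=w^2$ in $\mathbb P^4_{\mathbb Z}$.

**Comparison with Li's scheme.** Li's scheme for a cone $\sigma$ is separated, contains $G$ equivariantly, and has $\Omega_\sigma$ as a chart [L1, §4.3]. Lemma 4, applied to the fan of faces of $\sigma$, identifies it with our $X_\sigma$. These identifications are the identity on the dense open subscheme $G$, so they commute with the gluing maps. The two constructions therefore give the same $X_\Sigma$.
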